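\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\title{COREFLECTIONS AS FIXED POINTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18A40, 18E05}
\keywords{Additive category, (co)reflective subcategory, precover, pseudo(co)kernel, split idempotent}

\begin{document}

\begin{abstract}
Cort\'es-Izurdiaga, Crivei and Saor\'{\i}n characterized the coreflective subcategories of an additive category with pseudokernels, pseudocokernels and split idempotents in terms of precovers, direct summands and pseudocokernels. We give a shorter proof of their theorem that uses no functors. Necessity follows from the uniqueness of lifts. Sufficiency combines their construction of an endomorphism of a precover with the fact that a constant self-map of a nonempty set has exactly one fixed point. The argument extends to non-additive categories, and examples show that none of the hypotheses used in the construction can be dropped.
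\end{abstract}

\maketitle

\section{Introduction}

The usual way to produce an adjoint functor is to find a weak solution of a universal problem and then cut it down to a true one. In Freyd's Adjoint Functor Theorem the cutting down is done with limits (see \cite[Section V.6]{MacLane}). For the inclusion of a subcategory $\B$ in a category $\C$, the weak solutions are the precovers and the true ones are the coreflections. One would like to pass from the former to the latter also when $\C$ has few limits and colimits.

Neeman did this for thick subcategories of triangulated categories with split idempotents \cite[Proposition 1.4]{Neeman}, and Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek extended his result to suspended subcategories \cite[Proposition 3.11]{SS}. Casacuberta, Guti\'errez and Rosick\'y proved a criterion of the same kind, in the dual form, for categories with products \cite[Theorem 2.2]{CGR}. The subject of this note is the main theorem of Cort\'es-Izurdiaga, Crivei and Saor\'{\i}n \cite[Theorem 3.1]{CCS}, reproduced below as Theorem \ref{t:main}, which covers the triangulated and the preabelian cases at once.

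We know of two earlier proofs. The one in \cite{CCS} obtains necessity from the right adjoint, using its additivity, the invertibility of the unit and the naturality of the counit. For sufficiency it constructs an endomorphism $e$ of the domain of a precover and proves an annihilation property of $e$. It then checks in turn that $e$ is idempotent, that lifts to its image exist, and that they are unique. Modoi \cite[Proposition 1.3 and Corollary 1.4]{Modoi} proves sufficiency with functor categories: the restriction of $\C(-,A)$ to $\B$ is finitely presented and is a large filtered colimit of representable functors, hence a direct summand of a representable one.

In our proof, both implications are read off from the sets of lifts along a precover. Necessity takes two applications of the uniqueness of lifts. For sufficiency, $e$ acts on each set of lifts as a constant map, and the unique fixed point of that map gives idempotency, existence and uniqueness together.

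The original proof is already short, and what we simplify is the verification. The construction of $e$ is that of \cite{CCS}, and the constancy of its action is their annihilation property in another form. The fixed point step is an elementary version of a known principle, related to Freyd's construction of initial objects: a category with split idempotents has a terminal object as soon as its identity functor admits a cocone (compare \cite[Sections V.6 and X.1]{MacLane} and \cite{nForum}). We do not use that principle as a quoted result.

The note is organized as follows. Section 2 fixes the terminology, and Section 3 contains the whole proof and the dual statement. The last two sections are complements, not needed for the proof. Section 4 applies the same argument to non-additive categories, and Section 5 shows that each step in the construction uses an indispensable hypothesis.

\section{Preliminaries}

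Categories have small hom-sets, and subcategories are full and closed under isomorphisms.

\subsection{Pseudo(co)kernels and idempotents}

Let $f$ be a morphism in an additive category. A morphism $k$ is a \emph{pseudokernel} of $f$ if $fk=0$ and every $x$ with $fx=0$ has the form $kz$. Dually, $c$ is a \emph{pseudocokernel} of $f$ if $cf=0$ and every $x$ with $xf=0$ has the form $zc$.

An idempotent $e:B\to B$ \emph{splits} if $e=vu$ for some $u:B\to E$ and $v:E\to B$ with $uv=1_E$. The object $E$ is then a retract of $B$. In an additive category where all idempotents split, $1_B-e$ splits too, so $E$ is a direct summand of $B$.

\subsection{Precovers and coreflections}

A \emph{lift} of $t:X\to A$ along $f:B\to A$ is a morphism $x:X\to B$ with $fx=t$. Let $\B$ be a subcategory of $\C$ and let $B\in\B$. We call $f$ a \emph{$\B$-precover} if every $t:X\to A$ with $X\in\B$ has at least one lift along $f$, and a \emph{$\B$-coreflection} if every such $t$ has exactly one.

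The subcategory $\B$ is \emph{precovering} if each object of $\C$ has a $\B$-precover, and \emph{coreflective} if each has a $\B$-coreflection. The latter is the standard description, by universal arrows, of the existence of a right adjoint to the inclusion $\B\hookrightarrow\C$ \cite[Section IV.1, Theorem 2]{MacLane}. The dual notions are \emph{preenveloping} and \emph{reflective}.

\section{The criterion for coreflectivity and reflectivity}

\begin{theorem}[{\cite[Theorem 3.1]{CCS}}]\label{t:main}
Let $\B$ be a subcategory of an additive category $\C$ with pseudokernels and pseudocokernels. Of the following assertions, the first implies the second, and they are equivalent when idempotents split in $\C$:
\begin{enumerate}
\item $\B$ is coreflective.
\item $\B$ is precovering and closed under direct summands, and each morphism of $\B$ admits a pseudocokernel in $\C$ whose codomain lies in $\B$.
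\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Longrightarrow(2)$ Coreflections are precovers. Let $D$ be a direct summand of $B\in\B$ and let $\nu:E\to D$ be a coreflection. The projection $B\to D$ lifts along $\nu$, so $\nu$ has a section $s$. Both $s\nu$ and $1_E$ lift $\nu$, so they are equal and $D\cong E\in\B$.

Given $d:B'\to B$ in $\B$, take a pseudocokernel $c:B\to C$ of $d$ and lift it to $c'$ along a coreflection of $C$. Both $c'd$ and $0$ lift $cd=0$, so $c'd=0$. Whatever factors through $c$ factors through $c'$, so $c'$ is a pseudocokernel of $d$, with codomain in $\B$.

\medskip

$(2)\Longrightarrow(1)$ Given $A\in\C$, choose a precover $f:B\to A$, a pseudokernel $k:K\to B$ of $f$, a precover $g:B'\to K$, and a pseudocokernel $c:B\to C$ of $kg$ with $C\in\B$. Since $fkg=0$, we have $f=hc$ for some $h:C\to A$, and $h$ has a lift $a$ along $f$. Then $e=ac$ satisfies $fe=f$ and $ekg=0$.

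For $t:X\to A$ with $X\in\B$, let $L(t)$ be the nonempty set of lifts of $t$ along $f$. The difference of two lifts factors through $k$, and hence through $kg$. Therefore
\begin{equation}\label{e:const}\tag{$*$}
x\mapsto ex\ \text{ is a constant map from $L(t)$ to itself.}
\end{equation}

Such a map has exactly one fixed point. For $t=f$ this point is $e1_B=e$, so $e^2=e$. Split $e$ as $B\xrightarrow{u}E\xrightarrow{v}B$, where $E\in\B$. As $uv=1_E$, the morphisms fixed by $e$ are those of the form $vz$, with $z$ unique. So there is exactly one $z$ with $vz\in L(t)$, that is, with $fvz=t$. Thus $fv$ is a coreflection of $A$.
\end{proof}

Passing to the opposite category, we obtain \cite[Theorem 3.2]{CCS}:

\begin{theorem}
Let $\B$ and $\C$ be as in Theorem \ref{t:main}. Of the following assertions, the first implies the second, and they are equivalent when idempotents split in $\C$:
\begin{enumerate}
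\item $\B$ is reflective.
\item $\B$ is preenveloping and closed under direct summands, and each morphism of $\B$ admits a pseudokernel in $\C$ whose domain lies in $\B$.
\end{enumerate}
\end{theorem}

\section{Applications to non-additive categories}

The last paragraph of the proof of Theorem \ref{t:main} involves no addition. In any category with split idempotents, it turns an endomorphism satisfying \eqref{e:const} into a coreflection, provided that $\B$ is closed under retracts. We now give two more ways to find such an endomorphism. Recall that \emph{weak coequalizers} and \emph{weak kernel pairs} are defined like coequalizers and kernel pairs, but without uniqueness of the factorization.

\begin{proposition}
Let $\C$ be a category with split idempotents, and let $\B$ be a precovering subcategory closed under retracts. Assume that each parallel pair in $\B$ has a weak coequalizer in $\C$ with codomain in $\B$. Then $\B$ is coreflective in each of the following cases:
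\begin{enumerate}
\item Every morphism of $\C$ has a weak kernel pair.
\item $\C$ has coproducts.
\end{enumerate}
\end{proposition}

Case (2) is the dual of \cite[Theorem 2.2]{CGR}, and the use of all endomorphisms in its proof is Freyd's device.

\begin{proof}
Fix a precover $f:B\to A$ and put $M=\{m:B\to B\mid fm=f\}$. We first note:
\begin{equation}\label{e:merge}\tag{$\dagger$}
\text{if $x,y:X\to B$, $X\in\B$ and $fx=fy$, then $mx=my$ for some $m\in M$.}
\end{equation}
Indeed, take a weak coequalizer $c$ of $x$ and $y$ with codomain in $\B$, write $f=hc$ and $h=fa$, and put $m=ac$.

In case (1), let $k_0,k_1:K\to B$ be a weak kernel pair of $f$. In case (2), let $K=\coprod_{m\in M}B$, with injections $\iota_m$, and define $k_0,k_1:K\to B$ by $k_0\iota_m=1_B$ and $k_1\iota_m=m$. In both cases $fk_0=fk_1$. Choose a precover $g$ of $K$ and, by \eqref{e:merge}, an $e\in M$ with $ek_0g=ek_1g$. Then $ek_0z=ek_1z$ for every $z:X\to K$ with $X\in\B$.

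To check \eqref{e:const}, let $x,y:X\to B$ satisfy $fx=fy$, with $X\in\B$. In case (1) we have $x=k_0z$ and $y=k_1z$ for some $z$, so $ex=ey$. In case (2), taking $z=\iota_m$ gives $e=em$ for all $m\in M$. With $m$ as in \eqref{e:merge}, we get $ex=emx=emy=ey$.
\end{proof}

\section{Examples}

The proof of $(2)\Longrightarrow(1)$ in Theorem \ref{t:main} starts from a precover of $A$. It then uses a pseudokernel, a second precover, a pseudocokernel in $\B$, the splitting of an idempotent and closure under direct summands. In each example below only one of these five ingredients is unavailable, and an object with a precover has no coreflection. Throughout, $F$ is a field.

Note that if $R\in\B\subseteq\C\subseteq\mathrm{Mod}\text{-}R$ for a ring $R$, then every $\B$-coreflection $\nu$ is an isomorphism, because $\mathrm{Hom}_R(R,\nu)$ is bijective. In that situation, no object outside $\B$ has a coreflection.

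\begin{example}[The pseudokernel and the second precover]
Let $R=F^{\mathbb N}$ and $I=F^{(\mathbb N)}$, and let $\B$ consist of the finitely generated projective $R$-modules. Since $R$ is von Neumann regular, finitely presented modules are projective, so $\B$ is closed under cokernels and direct summands. Every finitely generated module has a $\B$-precover, namely a surjection from some $R^n$. But $R/I\notin\B$, because $I$ is not finitely generated.
\begin{enumerate}
\item If $\C$ is the category of finitely generated modules, then $\C$ has cokernels and split idempotents, and $\B$ is precovering. The morphism $R\to R/I$ has no pseudokernel in $\C$.
\item If $\C=\mathrm{Mod}\text{-}R$, then $\C$ is abelian and $R\to R/I$ is a $\B$-precover. Its kernel $I$ has no $\B$-precover.
\end{enumerate}
In neither case does $R/I$ have a coreflection.
\end{example}

\begin{example}[The pseudocokernel]
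In the category of abelian groups, the free groups form a precovering subcategory closed under direct summands. The group $\mathbb Z/2\mathbb Z$ has no coreflection.
\end{example}

\begin{example}[The splitting]\label{ex:split}
Let $\C$ consist of the pairs $(V,W)$ of finite-dimensional $F$-vector spaces with $\dim V+\dim W$ even, with pairs of linear maps as morphisms. Let $\B$ consist of the objects of $\C$ with $W=0$; it is closed under direct summands.

If $N$ and $Q$ are the componentwise kernel and cokernel of a morphism of $\C$, then $N\oplus N$ and $Q\oplus Q$ lie in $\C$ and provide a pseudokernel and a pseudocokernel. For a morphism of $\B$, the object $Q\oplus Q$ lies in $\B$. The first projection gives a precover $(V\oplus V,0)\to(V,W)$. So assertion (2) of Theorem \ref{t:main} holds.

If $(V,0)\to(F,F)$ were a coreflection, comparing the morphisms from $(F^2,0)$ would give $2\dim V=2$. This is impossible, since $\dim V$ is even.
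\end{example}

\begin{example}[The direct summands]
Let $\C$ be the category of finite-dimensional $F$-vector spaces and let $\B$ consist of those of even dimension. Doubling as in Example \ref{ex:split} provides precovers and pseudocokernels in $\B$. The same dimension count shows that $F$ has no coreflection.
\end{example}

\end{document}
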